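# Functions of several $p$-adic variables and Galois representations of function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry the correspondence between mod $p$ Galois representations and representations of the mirabolic over to any number of variables. For a $p$-adic vector group extended by a group containing the homothety $p$, we classify the irreducible smooth representations of finite nonzero Kirillov multiplicity by local systems. For a Heisenberg group these local systems live on affine space. In particular, the mod $p$ Galois representations of $\mathbf Q_p(x_1,\dots,x_n)$ embed fully faithfully, with irreducibility preserved, into the smooth representations of a solvable subgroup of $\mathrm{GL}_{n+2}(\mathbf Q_p)$.

## Introduction

Representations and local systems have coefficients in $\mathbf F_p$. Galois representations are continuous and finite dimensional, and $G_E$ denotes the absolute Galois group of a field $E$.

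Let $N\neq0$ be a finite dimensional $\mathbf Q_p$-vector space. Let $H$ be a locally profinite group acting linearly and continuously on $N$, with a central element $\varphi$ that acts as multiplication by $p$. Put
$$G=N\rtimes H,\qquad \mathcal S=\mathcal C_c^\infty(N,\mathbf F_p).$$
Let $R$ be the convolution algebra of $\mathbf F_p$-valued measures on $N$ tending to $0$ at infinity. It is a domain, and we write $F$ for its fraction field.

If $N=\mathbf Q_p$ and $H=\mathbf Q_p^*$, then $G$ is the mirabolic of $\mathrm{GL}_2(\mathbf Q_p)$. Colmez [Co] attaches to each representation of $G_{\mathbf Q_p}$ a smooth representation of $G$. Berger and Vienney [BV] prove that all infinite dimensional irreducible ones arise in this way. Colmez and Wang [CW] enlarge the dictionary between Fontaine rings and spaces of functions that underlies the construction, and suggest that the bijection has a categorical form.

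Much less is known when $\dim N\geq2$. For the mirabolic of $\mathrm{GL}_2(\mathbf Q_{p^2})$, a smooth representation is attached to a Galois representation in [B+], using the perfectoid space $\mathbb X$ of nontrivial characters of $N$. We ask what Galois-theoretic objects the representations of $G$ describe in general.

Call a representation $\Pi$ of $N$ *negligible* if a nonzero measure kills it. Say that it is *of Kirillov type* if there is an $N$-map $\mathcal S^r\to\Pi$ with negligible kernel and cokernel. For any smooth $\Pi$, set
$$\mathbf D(\Pi)=F\otimes_R\mathrm{Hom}_N(\mathcal S,\Pi).$$
The dimension of $\mathbf D(\Pi)$ is the *multiplicity* of $\Pi$. If $\Pi$ is of Kirillov type and of multiplicity $r$, its *singular locus* $\mathrm{Sing}\,\Pi\subset\mathbb X$ is the common zero set of the determinants of all composites $\mathcal S^r\to\Pi\to\mathcal S^r$. These determinants lie in $\mathrm{End}_N\mathcal S=R$.

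**Theorem 0.1.**

(i) *Smooth representations of $G$ of Kirillov type are stable under subquotients and extensions. The functor $\mathbf D$ is exact on them, and identifies their category, modulo negligible objects, with that of $(\varphi,H)$-modules over $F$.*

(ii) *The functor $\mathbf D$ has a fully faithful section $D\mapsto\Pi(D)$. It gives a bijection from irreducible $(\varphi,H)$-modules to irreducible smooth representations of $G$ of finite nonzero multiplicity.*

(iii) *Let $U$ be an $H$-stable Zariski open of $\mathbb X$. The modules $D$ with $\mathrm{Sing}\,\Pi(D)\cap U=\emptyset$ form a category equivalent to that of $H$-local systems on $U$. Every $D$ occurs for some $U$.*

The remaining terms are defined in §1. The theorem applies to the mirabolic of $\mathrm{GL}_m(E)$ for all $m\geq2$ and all finite extensions $E/\mathbf Q_p$. No admissibility or finite presentation is assumed.

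Our main application concerns the group
$$\mathbb P_n=\left\{\begin{pmatrix}p^ka&*&*\\0&p^k1_n&*\\0&0&1\end{pmatrix}:\ k\in\mathbf Z,\ a\in\mathbf Z_p^*\right\}\subset\mathrm{GL}_{n+2}(\mathbf Q_p),$$
with $N$ the last column. It is an extension of $\mathbf Q_p^*$ by the Heisenberg group of dimension $2n+1$, and $\mathbb P_0$ is the mirabolic. The logarithm defines a map $\pi$ from an open subset $\mathbb D$ of $\mathbb X$ onto the analytic affine space $\mathbf A^n$ over $\mathbf Q_p$.

**Theorem 0.2.**

(i) *There is a fully faithful functor $V\mapsto\Pi(V)$ from representations of $G_{\mathbf Q_p(x_1,\dots,x_n)}$ to smooth representations of $\mathbb P_n$. The multiplicity of $\Pi(V)$ is $\dim V$, and $\Pi(V)$ is irreducible if and only if $V$ is.*

(ii) *Let $\mathcal U$ be a nonempty open subscheme of affine $n$-space over $\mathbf Q_p$. The functor gives a bijection between:*

- *the irreducible representations of $\pi_1^{\text{ét}}(\mathcal U)$;*
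- *the irreducible smooth representations of $\mathbb P_n$ of finite nonzero multiplicity whose singular locus does not meet $\pi^{-1}(\mathcal U)$.*

Enlarging the torus removes the condition on singularities. Let $\mathbb B$ be the Borel subgroup of $\mathrm{PGL}_3(\mathbf Q_p)$, again with $N$ the last column. Let $\mathcal G$ be the group of $\mathbf Q_p$-automorphisms of $\bigcup_m\overline{\mathbf Q}_p[x^{\pm1/m}]$ that multiply $x$ by an element of $\mathbf Q_p^*$. It is the extension
$$1\to\widehat{\mathbf Z}(1)\to\mathcal G\to\mathbf Q_p^*\times G_{\mathbf Q_p}\to1$$
given by Kummer theory. Representations of $\mathcal G$ are taken to be finite dimensional and continuous on the stabilizer of $x$.

**Theorem 0.3.** *Smooth representations of $\mathbb B$ of Kirillov type, modulo negligible ones, form a category equivalent to that of representations of $\mathcal G$. The irreducible smooth representations of $\mathbb B$ of finite nonzero multiplicity correspond bijectively to the irreducible representations of $\mathcal G$.*

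**Remark 0.4.** (i) For $n=0$, the dictionary recalled in [CW] reads $\mathcal S\cong(F/R)\otimes\chi$, with $\chi(a)=a|a|$. Then $\Pi(V)$ is Colmez's representation $\widetilde D(V)/\widetilde D^+(V)$, twisted by $\chi$.

(ii) In one variable, [BV] shows that the hypothesis on the multiplicity holds for every infinite dimensional irreducible representation. This fails for $n\geq1$: the representation $\mathcal C_c^\infty(\mathbf Q_p^n)$ of $\mathbb P_n$, on which the centre of the Heisenberg group acts trivially, has multiplicity $0$. We do not classify representations of multiplicity $0$ or $\infty$. Nor do we prove that the representations of $\mathrm{GL}_2(E)$ of global origin satisfy the hypothesis, so the locality question of [B+] is not settled here.

(iii) The idea of controlling Frobenius-stable submodules of local cohomology through $p^k$-th roots of a single element comes from tight closure theory; see [Sm] and [Bl] for noetherian rings. The tools of §§2.2–2.3 are close to Scholze's Riemann extension theorem [Sc1], André's perfectoid Abhyankar lemma [An], and the non-injectivity of the $p$-adic Fourier transform [FM]. We prove the forms that we need. The description of $\mathbf F_p$-sheaves by Frobenius modules on perfectoid spaces is developed in [KL] and [Ma].

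## 1. Fontaine rings

### The ring $R$

Fix a basis $e_0,\dots,e_n$ of $N$, spanning a lattice $N_0$. Then
$$R=\varprojlim_m\mathbf F_p[N/p^mN_0].$$
Put $X_i=[e_i]-1$, so that $[p^{-k}e_i]-1=X_i^{1/p^k}$. The elements of $R$ are the series $\sum a_\alpha X^\alpha$, with $\alpha\in\mathbf Z[1/p]_{\geq0}^{n+1}$, having finitely many terms below any given total degree. For $m\in\mathbf Z$ we have
$$\mathbf F_p[N/p^mN_0]=R/\mathfrak a_m,\qquad \mathfrak a_m=(X_0^{p^m},\dots,X_n^{p^m}).$$
Thus $R$ is a perfect domain, complete for the valuation $v$ given by the lowest total degree. The $\mathfrak a_m$ form a basis of neighbourhoods of $0$.

The group $H$ acts on $R$, and $\varphi$ acts as the Frobenius. Fix a compact open subgroup $H_0\subset H$ stabilizing $N_0$. It preserves $v$ and acts continuously on $(F,v)$.

### $(\varphi,H)$-modules

A *$(\varphi,H)$-module* is a finite dimensional $F$-vector space $D$ with a semilinear action of $H$ whose matrix coefficients are continuous on $H_0$ for the valuation $v$. By the cocycle relation, continuity at $1$ suffices.

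We use Katz's equivalence [KL, Prop. 3.2.7]. If $A$ is a perfect $\mathbf F_p$-algebra, then $\mathbb L\mapsto\mathbb L\otimes\mathcal O$ identifies local systems on $\operatorname{Spec}A$ with finite projective $A$-modules equipped with a bijective Frobenius-semilinear map. In particular
$$W=(\overline F\otimes_F D)^{\varphi=1}$$
is a representation of $G_F$, and $\overline F\otimes_FD=\overline F\otimes W$.

### The space $\mathbb X$

Let $\mathbb X$ be the complement of $\{X_0=\dots=X_n=0\}$ in $\operatorname{Spa}(R,R)$. It is a perfectoid space with a continuous action of $H$, in which $\varphi$ acts as the absolute Frobenius.

Write $\mathbb X_f=\{f\neq0\}$ for $f\in R$. A *Zariski open* is a nonempty union of such sets. Each one contains the point $\eta$ defined by $v$. A representation of $G_F$ is *unramified at* $x\in\mathbb X$ if it comes from a local system on $\operatorname{Spec}R[1/f]$ for some $f$ with $f(x)\neq0$.

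An *$H$-local system* on an $H$-stable open $U$ is a local system $\mathbb L$ with a descent datum along $U\times\underline H\rightrightarrows U$, in which $\varphi$ acts by the canonical isomorphism $\mathrm{Frob}^*\mathbb L\cong\mathbb L$. If $H=\varphi^{\mathbf Z}\times\Gamma$, this is simply a $\underline\Gamma$-equivariant local system.

Put $T=X_0$, and let $K=\mathbf F_p((T^{1/p^\infty}))$ be the completed perfection of $\mathbf F_p((T))$. Then $\mathbb D=\mathbb X_T$ is the perfectoid open unit polydisc of dimension $n$ over $K$.

### Perfect Banach algebras

We need two standard consequences of the open mapping theorem. Valuations on Banach $K$-algebras are normalized by $w(T)=1$.

**(B1)** *In a perfect Banach $K$-algebra, an element vanishing at every point is zero.* Indeed, the inverse of Frobenius is continuous, so $\|a\|^p\leq C\|a^p\|$. The norm is therefore equivalent to the spectral seminorm.

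**(B2)** *Let $A\to B$ be a continuous surjection of perfect Banach $K$-algebras, equipped with their spectral valuations. For each $\delta>0$, every $b\in B$ has a lift of valuation $\geq w(b)-\delta$.* Indeed, this holds for some $\delta$; apply it to $b^{p^j}$ and take $p^j$-th roots.

## 2. $p$-adic analysis

### 2.1. The dictionary in several variables

Smooth representations of $N$ are the $R$-modules in which each element is killed by some $\mathfrak a_m$.

Let $\mathbf 1_m\in\mathcal S$ be the characteristic function of $p^mN_0$. It is a basis of $\mathcal S^{p^mN_0}$ over $R/\mathfrak a_m$, and
$$\varphi\mathbf 1_m=\mathbf 1_{m+1},\qquad \mathbf 1_m=c_m\mathbf 1_{m+1},\qquad c_m=(X_0\cdots X_n)^{p^m(p-1)}.$$
Writing $\mathbf 1_m=(X_0\cdots X_n)^{-p^m}$, we obtain a basis of $\mathcal S$ consisting of the monomials $X^{-\alpha}$ with all $\alpha_i>0$. The ring $R$ acts by multiplying and then discarding the monomials that have a nonnegative exponent.

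**Lemma 2.1.**

(i) *We have $\mathrm{End}_N\mathcal S=R$, and every smooth extension of $\mathcal S$ by $\mathcal S$ splits over $N$.*

(ii) *Every nonzero $f\in R$ acts surjectively on $\mathcal S$.*

(iii) *Every nonzero submodule of $\mathcal S$ contains some $\mathbf 1_m$. Hence $\mathcal S$ is irreducible under $N\rtimes\varphi^{\mathbf Z}$.*

(iv) *If $f\neq0$ and $\xi\in\mathcal S$ is killed by all the $f^{1/p^k}$, then $\xi=0$.*

*Proof.* (i) An endomorphism sends $\mathbf 1_m$ to $r_m\mathbf 1_m$, where $(r_m)$ is an arbitrary element of $\varprojlim R/\mathfrak a_m$.

Under $p^mN_0$, the space $\mathcal S$ is a sum of regular representations, so its $H^1$ vanishes. In an extension, $\mathbf 1_m$ therefore has $p^mN_0$-invariant lifts, and they form a torsor under $\mathcal S^{p^mN_0}$. Multiplication by $c_m$ maps the torsor of index $m+1$ onto the torsor of index $m$. A compatible system of lifts exists and gives a splitting.

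(ii) Give the $X_i$ positive weights that are linearly independent over $\mathbf Q$. After scaling, $f$ has a unique term $X^\beta$ of lowest weight, and the weights of its other terms are larger by at least some $\delta>0$. Then $fX^{-\alpha-\beta}-X^{-\alpha}$ is a finite combination of monomials $X^{-\alpha'}$ with $\mathrm{wt}(\alpha')\leq\mathrm{wt}(\alpha)-\delta$. Induction on $\lceil\mathrm{wt}(\alpha)/\delta\rceil$ gives $X^{-\alpha}\in f\mathcal S$.

(iii) A nonzero function supported in $p^mN_0$ generates a finite representation of this pro-$p$ group. That representation has a nonzero fixed vector, which must be a multiple of $\mathbf 1_m$.

(iv) Otherwise (iii) gives an $m$ with $f^{1/p^k}\in\mathfrak a_m$ for all $k$. This is impossible, because $v(f^{1/p^k})\to0$. ∎

**Corollary 2.2.** *The ring $R$ is integrally closed.*

*Proof.* Suppose that $a/f$ is integral over $R$. Some $c\neq0$ multiplies all its powers into $R$, so $c^{1/p^k}a\in fR$ for all $k$. By (iv), $a$ kills the kernel of $f$ on $\mathcal S$. By (ii), $a=gf$ for some endomorphism $g$ of $\mathcal S$, and $g\in R$ by (i). ∎

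### 2.2. Bounded functions

Fix a nonzero $f\in TR$ and put $U=\mathbb X_f$. For $q\in\{1,p,p^2,\dots\}$, let
$$U_q=\{x\in U:\ |X_i|^q\leq|T|\text{ for }1\leq i\leq n,\ \ |T|^q\leq|f|\}.$$
These affinoid perfectoids exhaust $U$.

Let $Y\to U$ be finite étale. Write $Y_q$ for the preimage of $U_q$, $B_q$ for its ring of functions, and $w_q$ for the spectral valuation of $B_q$. Let $Z\subset Y$ be a subset such that each $Z\cap Y_q$ is the zero set of an ideal of $B_q$. Let $J_q\subset B_q$ be the ideal of all functions vanishing on $Z\cap Y_q$.

**Lemma 2.3.** *Let $q_0<q\leq q'$, let $A\geq1$ be an integer, and put $\varepsilon=9q_0A/q$. For every $g\in J_q$ with $w_q(g)\geq0$, there is $g'\in J_{q'}$ such that*
$$w_{q_0}(g-g')\geq A,\qquad w_{q'}(f^\varepsilon g')\geq0.$$
*If $Y=U$ and $Z=\emptyset$, one can arrange that $f^\varepsilon g'\in R$.*

The point is that $\varepsilon$ does not depend on $q'$.

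*Proof.* The closure $J'$ of $J_{q'}B_q$ is stable under $p$-th roots. Hence $B_q/J'$ is a perfect Banach algebra, and its points are those of $Z\cap Y_q$. By (B1), $J'=J_q$. We may therefore assume that $g=\sum b_ia_i$ is a finite sum with $b_i\in J_{q'}$ and $a_i\in B_q$. Rewrite it as
$$g=\sum_i b_i^{1/p^j}\cdot\big(a_i^{1/p^j}g^{1-1/p^j}\big).$$
For large $j$, the first factors have $w_{q'}\geq-1/(3q)$ and the second factors have $w_q\geq-1/(3q)$.

Inside $Y_{q'}$, the subset $Y_q$ is defined by the conditions $|u_i|\leq1$, where
$$u=(X_1T^{-1/q},\dots,X_nT^{-1/q},\ T^q/f).$$
So $B_q$ is a quotient of the perfectoid Tate algebra in $n+1$ variables over $B_{q'}$, with the variables mapping to $u$. Applying (B2) to the second factors, we get
$$g=\sum_\alpha g_\alpha u^\alpha,\qquad g_\alpha\in J_{q'},\quad w_{q'}(g_\alpha)\geq-1/q,\quad g_\alpha\to0.$$
If $Y=U$ and $Z=\emptyset$, then $B_q$ is already a quotient of the perfectoid Tate algebra over $K$ in these variables, and we can take $g_\alpha\in K$.

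Put $s=\alpha_1+\dots+\alpha_n$ and $t=\alpha_{n+1}$. Since $q\geq2q_0$,
$$w_{q_0}(u^\alpha)\geq\frac{s}{2q_0}+\frac{tq}{2}.$$
Let $g'$ be the sum of the finitely many terms with $s\leq4q_0A$, $t\leq4A/q$ and $w_{q'}(g_\alpha)<A$. Every discarded term has $w_{q_0}\geq A$.

Since $T$ divides $f$, we have $f^{s/q+t}u^\alpha\in R$. For the retained terms, $s/q+t+1/q\leq\varepsilon$. The assertions about $f^\varepsilon g'$ follow. ∎

**Proposition 2.4.**

(i) *Every bounded function on $U$ belongs to $R[1/f]$.*

(ii) *Let $g\in J_{pq_0}$ and let $A\geq1$ be an integer. There is $g_\infty\in\mathcal O(Y)$, vanishing on $Z$, such that $w_{q_0}(g-g_\infty)\geq A$ and $f^Cg_\infty$ is bounded for some integer $C$.*

*Proof.* (i) We may assume $|g|\leq1$. Apply the lemma with $q\geq9q_0A$, letting $q_0$ and $A$ tend to infinity. This gives elements $r_j\in R$ tending to $fg$ uniformly on each $U_q$. Since $\eta\in U_q$ for large $q$, the sequence is Cauchy for $v$. Its limit in $R$ equals $fg$, by continuity of $R\to\mathcal O(U_q)$.

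(ii) Start with $q_1=pq_0$, $g_1=g$, and an integer $C_1\geq0$ such that $w_{q_1}(f^{C_1}g_1)\geq0$. Suppose that $q_j$, $C_j$ and $g_j\in J_{q_j}$ have been constructed, with $w_{q_j}(f^{C_j}g_j)\geq0$. Set
$$A_j=A+j+\lceil C_jq_{j-1}\rceil,\qquad C_{j+1}=C_j+9q_{j-1}A_j/q_j.$$
This determines $A_{j+1}$. Choose $q_{j+1}>q_j$ with $9q_jA_{j+1}/q_{j+1}\leq2^{-j}$.

Apply the lemma to $f^{C_j}g_j$, with parameters $(q_{j-1},q_j,q_{j+1},A_j)$, and divide the result by $f^{C_j}$. We obtain $g_{j+1}\in J_{q_{j+1}}$ with
$$w_{q_{j-1}}(g_{j+1}-g_j)\geq A+j,\qquad w_{q_{j+1}}(f^{C_{j+1}}g_{j+1})\geq0.$$
The $C_j$ are bounded by $C_2+1$, so $g_\infty=\lim g_j$ has the required properties. ∎

**Corollary 2.5.** *Take $f=T$, and let $Z\subsetneq\mathbb D$ meet each $U_q$ in the zero set of an ideal. Then $\mathbb D\setminus Z$ is a Zariski open of $\mathbb X$.*

*Proof.* Let $x\in U_{q_0}\setminus Z$. Some $g\in J_{pq_0}$ is nonzero at $x$. Approximating it gives an element of $R[1/T]$ that vanishes on $Z$ and not at $x$. Multiply by a power of $T$ to bring it into $TR$. ∎

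### 2.3. Finite coverings

**Proposition 2.6.** *Let $U$ be a Zariski open of $\mathbb X$. Local systems on $U$ form a category equivalent to that of representations of $G_F$ unramified at every point of $U$.*

*Proof.* First let $f\neq0$ be divisible by a coordinate, which by symmetry we take to be $T$. We establish two facts.

*(a) Analytification is fully faithful on finite étale $R[1/f]$-algebras.* A morphism is determined by the idempotent of its graph. It therefore suffices to show that, for such an algebra $B$, every idempotent $e$ of $B\otimes_{R[1/f]}\mathcal O(\mathbb X_f)$ lies in $B$.

For $b\in B$, some $f^Cb$ is integral over $R$, hence bounded. By Proposition 2.4(i), $\mathrm{Tr}(be)\in R[1/f]$. The trace pairing is perfect, so $e\in B$. In particular, $\mathbb X_f$ is connected.

*(b) A finite étale $Y\to\mathbb X_f$ is algebraic over a neighbourhood $\mathbb X_{ff_1}$ of any given point $x$.* We may assume that $x$ has rank one. Choose $q_0$ with $x\in U_{q_0}$. Since $K$ is infinite, some $b\in B_{pq_0}$ separates the geometric points above $x$.

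This property survives a small change of $b$. By Proposition 2.4(ii), we may therefore take $b\in\mathcal O(Y)$ with $f^Cb$ bounded. Its characteristic polynomial has coefficients in $R[1/f]$, by Proposition 2.4(i). Its discriminant is nonzero at $x$. Wherever the discriminant is invertible, $b$ identifies $Y$ with the zero locus of this polynomial.

Now let $\mathbb L$ be a local system on $U$. By (b), $U$ is covered by sets $\mathbb X_{f_j}$ over which $\mathbb L$ is algebraic. By (a), the gluing maps are algebraic, and so are morphisms between two such systems. By Corollary 2.2, a compatible family of local systems on the $\operatorname{Spec}R[1/f_j]$ is the same as a representation of $G_F$ that extends over each of them. ∎

## 3. The $G$-module $\Pi(D)$

### 3.1. Isogenies

An *isogeny* is an $R$-linear map with negligible kernel and cokernel. If $c$ kills both, there is a map in the opposite direction such that both composites equal $c^2$. Passing to the quotient by negligible modules therefore replaces $\mathrm{Hom}_R$ by $F\otimes_R\mathrm{Hom}_R$.

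A *lattice* in a finite dimensional $F$-vector space is an $R$-submodule that spans it and is contained in a finitely generated submodule. Put $M(\Pi)=\mathrm{Hom}_N(\mathcal S,\Pi)$. This module is torsion-free, by Lemma 2.1(ii).

**Lemma 3.1.**

(i) *Smooth representations of $N$ of Kirillov type are stable under kernels, cokernels and extensions. The functor $\mathbf D$ is exact on them, and kills exactly the negligible ones.*

(ii) *If $\Pi$ is of Kirillov type, then $M(\Pi)$ is a lattice in $\mathbf D(\Pi)$. If $M$ is a lattice in $D$, then $\mathcal S\otimes_RM$ is of Kirillov type, and $\mathbf D(\mathcal S\otimes_RM)=D$.*

*Proof.* (i) In the quotient category, morphisms $\mathcal S^r\to\mathcal S^s$ are matrices over the field $F$. This proves everything except stability under extensions. After a pushout and a pullback along isogenies, an extension becomes an extension of $\mathcal S^s$ by $\mathcal S^r$. It then splits, by Lemma 2.1(i).

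(ii) The module $M(\Pi)$ is torsion-free and isogenous to $R^r$. Conversely, a lattice is isogenous to $R^r$, and the $R$-linear functor $\mathcal S\otimes_R-$ preserves isogenies. ∎

### 3.2. Smoothness and continuity

**Lemma 3.2.**

(i) *If $D$ is a $(\varphi,H)$-module and $M$ is an $H$-stable lattice, then $\mathcal S\otimes_RM$, with the diagonal action of $H$, is a smooth representation of $G$.*

(ii) *If $\Pi$ is a smooth representation of $G$ of Kirillov type, then $\mathbf D(\Pi)$ is a $(\varphi,H)$-module for the action $hx=h\circ x\circ h^{-1}$.*

*Proof.* In case (ii), take $M=M(\Pi)$. In both cases, choose a basis $x_1,\dots,x_r\in M$ and $c\neq0$ with $cM\subset\bigoplus Rx_i$. For $x\in M$, write
$$c(hx-x)=\sum_i m_i(h)x_i,\qquad m_i(h)\in R.$$
Continuity means that $m_i(h)\to0$ as $h\to1$, for every $x$.

(i) Write a given $\xi\in\mathcal S$ as $c\xi'$. For $h$ close to $1$ we have $h\xi=\xi$, and
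$$h(\xi\otimes x)-\xi\otimes x=\sum_i m_i(h)\xi'\otimes x_i=0.$$

(ii) Let $c'\neq0$ kill the kernel of the isogeny $(x_i):\mathcal S^r\to\Pi$, and fix $k$. If $h$ is close to $1$, it fixes both $c\mathbf 1_k$ and $x(c\mathbf 1_k)$. Then $(hx-x)(c\mathbf 1_k)=0$, which says that $\sum_i x_i(m_i(h)\mathbf 1_k)=0$. Hence $c'm_i(h)\in\mathfrak a_k$. Since $k$ is arbitrary, $m_i(h)\to0$. ∎

### 3.3. The canonical model

Let $D$ be a finite dimensional $F$-vector space with a semilinear action of $H$, not necessarily continuous. Let $W$ be the associated representation of $G_F$, and let $\overline R$ be the integral closure of $R$ in $\overline F$. Set
$$D^+=D\cap(\overline R\otimes W).$$

This is a lattice. Indeed, let $F'/F$ be a finite Galois extension trivializing $W$, with group $\Delta$, and put $R'=\overline R\cap F'$. Then $D^+=(R'\otimes W)^\Delta$. The trace form and Corollary 2.2 show that $R'$ is a lattice in $F'$.

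It is also $H$-stable. Each $h\in H$ extends to an automorphism of $\overline F$ preserving $\overline R$. The resulting map on $\overline F\otimes_FD$ commutes with $\varphi$, so it preserves $W$.

For a $(\varphi,H)$-module $D$, define
$$\Pi(D)=(\mathcal S\otimes_RD^+)\Big/\bigcap_{\ell\in\mathrm{Hom}_R(D^+,R)}\ker(1\otimes\ell).$$
This is functorial in $D$. Its restriction to $N\rtimes\varphi^{\mathbf Z}$ depends only on the $\varphi$-module $D$.

**Proposition 3.3.**

(i) *The representation $\Pi(D)$ is smooth and of Kirillov type, and $\mathbf D(\Pi(D))=D$. It has no nonzero negligible subrepresentation or quotient.*

(ii) *Every smooth representation $\Pi$ of $G$ of Kirillov type is linked to $\Pi(\mathbf D(\Pi))$ by natural $G$-equivariant isogenies.*

(iii) *The functor $D\mapsto\Pi(D)$ is fully faithful. Its essential image consists of the smooth representations of Kirillov type without nonzero negligible subrepresentation or quotient.*

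*Proof.* (i) An embedding $D^+\subset R^r$, with $r=\dim D$, gives an isogeny $\mathcal S\otimes_RD^+\to\mathcal S^r$. The intersection in the definition is therefore negligible, and Lemmas 3.1 and 3.2 give the first sentence.

Nonzero elements of $R$ act surjectively on $\Pi(D)$, which excludes negligible quotients. A subrepresentation killed by $f\neq0$ is also killed by each $\varphi^{-k}(f)=f^{1/p^k}$. By Lemma 2.1(iv), all the maps $1\otimes\ell$ vanish on it, so it is zero.

(ii) Put $D=\mathbf D(\Pi)$ and $M=M(\Pi)\cap D^+$. The isogenies are
$$\Pi\longleftarrow\mathcal S\otimes_RM\longrightarrow\Pi(D).$$

(iii) By (i) and (ii), the two functors are quasi-inverse modulo negligible objects. Passing to this quotient does not change the morphisms between representations that have no nonzero negligible subrepresentation or quotient. ∎

## 4. Description of the image

### 4.1. Subrepresentations

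Let $F'/F$ be finite Galois with group $\Delta$, and define $R'$ as above. View $F'$ as a $\varphi$-module and put $\mathcal S'=\Pi(F')$. It is a quotient of $\mathcal S\otimes_RR'$. It is a module over the twisted group ring $\mathcal A=R'[\varphi^{\pm1}]$, and it carries a compatible action of $\Delta$. Write $\mathrm{Tr}=\sum_{\delta\in\Delta}\delta$.

**Lemma 4.1.** *The $\mathcal A$-module $\mathcal S'$ is simple, and its endomorphism ring is $\mathbf F_p$.*

*Proof.* We use Proposition 3.3 with $H=\varphi^{\mathbf Z}$. An $\mathcal A$-endomorphism of $\mathcal S'$ comes from an $F'$-linear endomorphism of $F'$ commuting with Frobenius. It is therefore a scalar in $\mathbf F_p$.

Next, let $Q\neq0$ be a $\Delta$-stable $\mathcal A$-submodule. We claim that $Q=\mathcal S'$. Clearing denominators in a pair of dual bases gives $b_i,b_i'\in R'$ and $0\neq c\in R$ such that
$$cy=\sum_i b_i'\,\mathrm{Tr}(b_iy)$$
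for all $y\in R'$, and hence for all $y\in\mathcal S'$. Since $Q$ is not negligible, $cQ\neq0$, so $\mathrm{Tr}(Q)\neq0$. But $\mathrm{Tr}(Q)$ lies in both $Q$ and the image of $\mathcal S$. By Lemma 2.1(iii), $Q$ contains this image, which generates $\mathcal S'$. This proves the claim.

Finally, $\mathcal S'$ is generated over $\mathcal A$ by $\mathbf 1_0\otimes1$, so it has a maximal proper submodule $Q_0$. The claim gives $\bigcap_\delta\delta Q_0=0$. Hence $\mathcal S'$ is semisimple of finite length. Its endomorphism ring is a field, so it is simple. ∎

**Theorem 4.2.** *Every subrepresentation of a smooth representation of $G$ of Kirillov type is of Kirillov type.*

*Proof.* We may assume that $H=\varphi^{\mathbf Z}$. The assertion is unchanged by equivariant isogenies.

Let $W$ be the Galois representation attached to $\mathbf D(\Pi)$, and choose $F'$ trivializing it. Put
$$\Pi^\sharp(W)=(\mathcal S'\otimes W)^\Delta.$$
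This is the kernel of a map between representations of Kirillov type. It is therefore of Kirillov type, and
$$\mathbf D(\Pi^\sharp(W))=(F'\otimes W)^\Delta=\mathbf D(\Pi).$$
By Proposition 3.3(ii), we may assume that $\Pi=\Pi^\sharp(W)$.

Let $Q\subset\Pi^\sharp(W)$ be a subrepresentation. Then $R'Q$ is an $\mathcal A$-submodule of $\mathcal S'\otimes W$. By Lemma 4.1,
$$R'Q=\mathcal S'\otimes W'$$
for a unique subspace $W'\subset W$. This subspace is $\Delta$-stable, and $Q\subset\Pi^\sharp(W')$.

Choose $b\in R'$ with $c=\mathrm{Tr}(b)\neq0$. Any $y\in\Pi^\sharp(W')$ can be written $\sum a_iy_i$, with $a_i\in R'$ and $y_i\in Q$. Then
$$cy=\mathrm{Tr}(by)=\sum_i\mathrm{Tr}(ba_i)\,y_i\in Q.$$
So $Q\to\Pi^\sharp(W')$ is an isogeny. ∎

Together with Lemma 3.1 and Proposition 3.3, this proves Theorem 0.1(i). The next statement completes the proof of Theorem 0.1(ii).

**Theorem 4.3.** *If $D$ is irreducible, so is $\Pi(D)$. Every irreducible smooth representation of $G$ of finite nonzero multiplicity is isomorphic to $\Pi(D)$ for a unique irreducible $D$.*

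*Proof.* Let $D$ be irreducible and let $Q\subset\Pi(D)$ be a subrepresentation. By Theorem 4.2, $Q$ is of Kirillov type, and $\mathbf D(Q)$ is $0$ or $D$. So either $Q$ or $\Pi(D)/Q$ is negligible, hence zero.

Conversely, let $\Pi$ be irreducible, with $D=\mathbf D(\Pi)$ nonzero and finite dimensional. The construction of $D^+$ did not use continuity, so $M=M(\Pi)\cap D^+$ is an $H$-stable lattice. The evaluation map
$$\mathcal S\otimes_RM\longrightarrow\Pi$$
is nonzero and $G$-equivariant, hence surjective.

Its source is a smooth representation of $N\rtimes\varphi^{\mathbf Z}$ of Kirillov type. By Theorem 4.2, its kernel is of Kirillov type, and therefore so is $\Pi$. Since $\Pi$ is irreducible and not negligible, Proposition 3.3(iii) gives $\Pi\cong\Pi(D)$. Finally, $\Pi$ remains simple in the quotient category, so $D$ is irreducible. ∎

### 4.2. The singular locus

**Lemma 4.4.** *Let $D$ be a $(\varphi,H)$-module with Galois representation $W$, and let $x\in\mathbb X$. The following are equivalent:*

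(a) *$W$ is unramified at $x$;*

(b) *there are a basis $x_1,\dots,x_r\in D^+$ of $D$ and $f\in R$ with $f(x)\neq0$ and $fD^+\subset\bigoplus Rx_i$;*

(c) *$x\notin\mathrm{Sing}\,\Pi(D)$.*

*Proof.* (a)⇒(b). Choose $f$, with $f(x)\neq0$, such that $W$ extends over $R[1/f]$. By Galois descent, $D^+[1/f]$ and $(D^\vee)^+[1/f]$ are dual finite projective modules. After shrinking around $x$, they are free, and we choose a basis $x_i\in D^+$. A power of $f$ carries the dual basis $x_i^*$ into $(D^\vee)^+$. The pairing between $D^+$ and $(D^\vee)^+$ takes values in $F\cap\overline R=R$, so this power of $f$ satisfies (b).

(b)⇒(c). The $x_i$ and the $fx_i^*$ give a composite $\mathcal S^r\to\Pi(D)\to\mathcal S^r$ of determinant $f^r$.

(c)⇒(a). Choose a composite whose determinant $f$ is nonzero at $x$. By Cramer's rule, the components of its first arrow form a basis of $M(\Pi(D))[1/f]$ over $R[1/f]$. The map $\varphi$ is bijective on this module, so Katz's equivalence gives (a). ∎

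**Proof of Theorem 0.1(iii).** The complement of $\mathrm{Sing}\,\Pi(D)$ is an $H$-stable Zariski open. This gives the last assertion.

Let $U$ be any $H$-stable Zariski open. By Proposition 2.6, a local system $\mathbb L$ on $U$ corresponds to a $\varphi$-module $D$ over $F$ that is unramified on $U$. Equivariant structures on $\mathbb L$ for the abstract group $H$, with $\varphi$ acting canonically, correspond to semilinear actions of $H$ on $D$ extending that of $\varphi$. In view of Lemma 4.4, it remains to compare the two continuity conditions.

Each rational affinoid $U'\subset U$ is stable under a compact open subgroup $H_1$, and
$$\mathcal O(U'\times\underline{H_1})=\mathcal C(H_1,\mathcal O(U')).$$
By Katz's equivalence, an abstract equivariant structure therefore comes from a descent datum exactly when, locally on $U$, the orbit maps of $H_1$ in $(\mathbb L\otimes\mathcal O)(U')$ are continuous.

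If these maps are continuous, evaluating at $\eta$ shows that $D$ is continuous for $v$.

Conversely, suppose that $D$ is continuous. Near a point of $U$, choose $f$ and $x_i$ as in Lemma 4.4(b). The $x_i$ form a basis of $\mathbb L\otimes\mathcal O$ there, and
$$hx_j-x_j=f^{-1}\sum_i m_{ij}(h)x_i,$$
where $m_{ij}(h)\in R$ tends to $0$ as $h\to1$. Convergence in $R$ implies uniform convergence on affinoids. Hence the orbit maps are continuous. ∎

## 5. Application to representations of $\mathbb P_n$ and $\mathbb B$

We use three results from the literature.

- A Zariski closed subset of an affinoid perfectoid space remains Zariski closed after tilting [BS, Thm. 7.4 and Rem. 7.5].
- Finite étale covers satisfy v-descent, and an analytic adic space over $\mathbf Z_p$ has the same finite étale covers as its diamond [Sc2, Prop. 9.7 and Lemma 15.6].
- For a variety over $\mathbf Q_p$, analytification is an equivalence on finite étale covers [Lü, Thm. 3.1].

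### 5.1. The Heisenberg group and affine space

We have $\mathbb P_n=N\rtimes(\varphi^{\mathbf Z}\times\Gamma)$, where $\Gamma$ consists of the maps
$$e_0\mapsto ae_0,\qquad e_i\mapsto e_i+y_ie_0\quad(1\leq i\leq n),$$
with $a\in\mathbf Z_p^*$ and $y_i\in\mathbf Q_p$. The open $\mathbb D$ is stable under $\Gamma$. In the coordinates $\epsilon=1+X_0$ and $z_i=1+X_i$, the action is
$$\epsilon\mapsto\epsilon^a,\qquad z_i\mapsto z_i\epsilon^{y_i}.$$

Identify $K$ with the tilt of the completion of $\mathbf Q_p(\mu_{p^\infty})$, with $\epsilon=(1,\zeta_p,\dots)$. This untilts $\mathbb D$ and gives a map
$$\pi=(\log z_1^\sharp,\dots,\log z_n^\sharp):\mathbb D\longrightarrow\mathbf A^{n,\diamond}.$$

The map $\operatorname{Spa}K\to\operatorname{Spd}\mathbf Q_p$ is a $\mathbf Z_p^*$-torsor. Moreover, $z\mapsto\log z^\sharp$ makes the perfectoid open disc a pro-étale torsor over the affine line, with group $\epsilon^{\mathbf Q_p}=\mathbf Q_p(1)$. Therefore $\pi$ is a $\underline\Gamma$-torsor.

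Call a closed subset $Z\subset\mathbf A^n$ *polar* if $\mathbb D\setminus\pi^{-1}(Z)$ is a Zariski open of $\mathbb X$.

**Proposition 5.1.**

(i) *Every closed analytic subset $Z\subsetneq\mathbf A^n$ is polar.*

(ii) *Smooth representations of $\mathbb P_n$ of Kirillov type, modulo negligible ones, form a category equivalent to*
$$\varinjlim_{Z\ \mathrm{polar}}\mathrm{Loc}(\mathbf A^n\setminus Z).$$

*Proof.* (i) The preimage of $Z$ is Zariski closed in the untilt of each closed polydisc of $\mathbb D$. It remains Zariski closed after tilting, so Corollary 2.5 applies.

(ii) Intersecting with $\mathbb D$ shows that the sets $\pi^{-1}(\mathbf A^n\setminus Z)$, with $Z$ polar, are cofinal among the $H$-stable Zariski opens. By descent along $\pi$, the $H$-local systems on such a set are the local systems on $\mathbf A^n\setminus Z$. Now apply Theorem 0.1. ∎

**Proof of Theorem 0.2.** Let $\mathcal U$ be a nonempty open subscheme of affine space. By Proposition 5.1(i), $\pi^{-1}(\mathcal U)$ is an $H$-stable Zariski open. By descent and Lütkebohmert's theorem, its $H$-local systems are the representations of $\pi_1^{\text{ét}}(\mathcal U)$.

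Theorem 0.1(iii) identifies these with the $(\varphi,H)$-modules that are unramified on $\pi^{-1}(\mathcal U)$. A submodule of such a module is again unramified there, so irreducible objects correspond. Theorem 0.1(ii) now gives (ii).

These equivalences are compatible with shrinking $\mathcal U$. Every representation of $G_{\mathbf Q_p(x_1,\dots,x_n)}$ factors through one of its quotients $\pi_1^{\text{ét}}(\mathcal U)$. This gives (i). ∎

For example, if $p$ is odd, the $p$-torsion of the Legendre curve over $\mathbf Q_p(x)$ gives an irreducible smooth representation of $\mathbb P_1$ of multiplicity $2$.

### 5.2. The Borel subgroup of $\mathrm{PGL}_3(\mathbf Q_p)$

Now take $n=1$. We have
$$\mathbb B=N\rtimes\big(\varphi^{\mathbf Z}\times(\Gamma\rtimes\mathbf Q_p^*)\big),$$
where $t\in\mathbf Q_p^*$ fixes $e_0$ and multiplies $e_1$ by $t$. It acts on $\mathbb D$ by $z\mapsto z^t$, and on $\mathbf A^1$ by $x\mapsto tx$. The following capacity estimate restricts the possible singularities.

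**Lemma 5.2.** *Let $(C,w)$ be a complete algebraically closed extension of $K$, and let $\Lambda\subset1+\mathfrak m_C$ be a free $\mathbf Z_p$-module of rank $2$. If $f\in R$ satisfies $f(T,\lambda-1)=0$ for all $\lambda\in\Lambda$, then $f=0$.*

*Proof.* Put $\rho=\min_\Lambda w(\lambda-1)>0$, and let $d\lambda$ be the real Haar probability measure on $\Lambda$. The function $w(\lambda-1)$ is bounded, say by $c$, on the compact set $\Lambda\setminus\Lambda^p$. Since $\Lambda^{p^k}$ has measure $p^{-2k}$,
$$\rho\leq e:=\int_\Lambda w(\lambda-1)\,d\lambda\leq c\sum_{k\geq0}p^kp^{-2k}<\infty.$$

Let $w_\rho$ be the Gauss valuation with $w_\rho(X)=\rho$. We claim that every nonzero $P\in\mathcal O_C[X]$ satisfies
$$\int_\Lambda w(P(\lambda-1))\,d\lambda\leq\frac e\rho\,w_\rho(P).\tag{$*$}$$
Both sides are additive under products. It suffices to treat constants of $\mathcal O_C$, factors $1-aX$ with $a\in\mathcal O_C$, and factors $X-a$ with $a\in\mathfrak m_C$.

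The integrand equals the constant $w_\rho(P)$, except when $P=X-a$ with $w(a)\geq\rho$. In that case, choose $\lambda_0\in\Lambda$ closest to $1+a$. Then
$$w(\lambda-1-a)\leq w(\lambda-\lambda_0)=w(\lambda/\lambda_0-1),$$
so the integral is at most $e$. This proves $(*)$. Taking $p$-power roots extends it to $\mathcal O_C[X^{1/p^\infty}]$.

Suppose that $f\neq0$, and apply $(*)$ to its truncation in total degree $\leq m$, for large $m$. The left side is at least $m\min(1,\rho)$, while the right side is eventually constant. This is a contradiction. ∎

**Proof of Theorem 0.3.** We first show that every $H$-stable Zariski open $U$ contains $\pi^{-1}(\mathbf G_m)$.

Suppose that $(\epsilon,z)$ is a geometric point of $\mathbb D\setminus U$ with $\log z^\sharp\neq0$. Then $\Lambda=\epsilon^{\mathbf Z_p}z^{\mathbf Z_p}$ has rank $2$. All the points $(\epsilon,\epsilon^yz^t)$ with $t\neq0$ lie outside $U$. If $\mathbb X_f\subset U$, then $f$ vanishes at these points, and hence at $(\epsilon,\lambda)$ for every $\lambda\in\Lambda$, by continuity. Lemma 5.2 gives $f=0$. This contradicts $U\neq\emptyset$.

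The set $\pi^{-1}(\mathbf G_m)$ is itself an $H$-stable Zariski open. By Theorem 0.1(iii) and descent, the $(\varphi,H)$-modules are therefore the continuously $\mathbf Q_p^*$-equivariant local systems on $\mathbf G_m^{\mathrm{an}}$.

The ring $\bigcup_m\overline{\mathbf Q}_p[x^{\pm1/m}]$ defines the universal pro-finite étale cover of $\mathbf G_m$. By Lütkebohmert's theorem, the local systems equivariant under the abstract group $\mathbf Q_p^*$ are exactly the representations $W$ of $\mathcal G$.

It remains to see that continuity is automatic. Let $m$ be the order of $\mathrm{GL}(W)$. Consider an element of $\mathcal G$ that fixes $\overline{\mathbf Q}_p$ and sends $x^{1/j}$ to $t_jx^{1/j}$ for every $j$. If $t_m\in\mathbf Q_p^*$, it is the $m$-th power of the element defined by $(t_{jm})_j$, so it acts trivially on $W$.

Consequently, the local system becomes constant on $\operatorname{Spec}E[x^{\pm1/m}]$ for some finite extension $E/\mathbf Q_p$. For $s\in\mathbf Q_p^*$, the action of $s^m$ is induced by $x^{1/m}\mapsto sx^{1/m}$ and the identity of $W$. This action is continuous, because $s\mapsto s^m$ is a local homeomorphism. Parts (i) and (ii) of Theorem 0.1 finish the proof. ∎
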